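\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}

\title{Induced Minors and Dominated Tree Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex set of a graph is \emph{$c$-dominated} if it is contained in the union of the closed neighborhoods of at most $c$ vertices. Gartland and Lokshtanov conjectured that every graph that excludes the grid $\boxplus_t$ as an induced minor has a $c(t)$-dominated balanced separator. We prove the conjecture for graphs of bounded clique number that also exclude a complete bipartite graph as an induced minor. In fact, these graphs have tree decompositions in which every bag is dominated by a constant number of vertices. They also satisfy an induced version of Menger's theorem with separators of the same kind, and their treewidth is at most linear in their maximum degree. With no assumption on cliques, we deduce that every graph that excludes $K_{t,t}$ and $\boxplus_t$ as induced minors has a tree decomposition in which every bag is covered by $c(t)$ balls of radius $10$. Chudnovsky, Codsi, E~S and Lokshtanov proved this with poly-logarithmically many balls of logarithmic radius.
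\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and we follow~\cite{Diestel} for standard terminology. For a vertex set $X$ of a graph $G$, we write $N[X]$ for the set of vertices that are in $X$ or have a neighbor in $X$, and we put $N(X)=N[X]\setminus X$. Two sets $X,Y$ \emph{touch} if $N[X]\cap Y\neq\emptyset$, and are \emph{anticomplete} otherwise. A set is \emph{$c$-dominated} if it is contained in $N[X]$ for some $X\subseteq V(G)$ with $|X|\le c$. An \emph{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges. We denote the $t\times t$ grid by $\boxplus_t$. Given non-negative weights on $V(G)$, a set $S$ is a \emph{balanced separator} if no component of $G-S$ has more than half of the total weight.

By the grid theorem of Robertson and Seymour~\cite{RS}, graphs with no $\boxplus_t$ minor have bounded treewidth, and hence balanced separators of bounded size. Complete graphs show that this fails for induced minors. The following replacement is a central open problem in the area.

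\begin{conjecture}[Gartland and Lokshtanov~\cite{Gartland}]
For every $t$ there is a constant $c$ such that every vertex-weighted graph with no $\boxplus_t$ induced minor has a $c$-dominated balanced separator.
\end{conjecture}

Korhonen~\cite{Korhonen} proved that such graphs have bounded treewidth if their maximum degree is bounded. The conclusion of the conjecture is also known when the grid is replaced by one of several specific planar graphs. We refer to~\cite{CMPR,FKLL} for recent accounts.

Much recent work concerns graphs that exclude both $\boxplus_t$ and the complete bipartite graph $K_{t,t}$ as induced minors. Let $\C_t$ be the class of those among them that have no clique on $t$ vertices. For large $t$ this class contains layered wheels~\cite{ST}, so it has unbounded treewidth. Its $n$-vertex members have treewidth $n^{o(1)}$~\cite{CCFL}, and without the assumption on cliques the tree-independence number is $n^{o(1)}$~\cite{TIIX}. The work closest to ours is that of Chudnovsky, Codsi, E~S and Lokshtanov~\cite{CCEL}. They reduce to the case of bounded clique number by contracting sets of small radius. They then obtain tree decompositions whose bags are covered by $(\log n)^{O(1)}$ balls of radius $O(\log n)$, or by $n^{o(1)}$ balls of constant radius.

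We remove the dependence on $n$, and in $\C_t$ we bring the radius down to one.

\begin{theorem}\label{thm:main}
For every $t$ there is a constant $c$ such that every graph in $\C_t$ has a tree decomposition in which every bag is $c$-dominated.
\end{theorem}

For every choice of weights, some bag of a tree decomposition is a balanced separator. Thus Theorem~\ref{thm:main} proves the conjecture of Gartland and Lokshtanov for $K_{t,t}$-induced-minor-free graphs of bounded clique number. It also shows that a graph in $\C_t$ of maximum degree $\Delta$ has treewidth less than $c(\Delta+1)$, where the bounds of~\cite{BHKM,Hajebi} are polynomial in $\Delta$.

\begin{theorem}\label{thm:coarse}
For every $t$ there is a constant $c$ such that every graph that excludes $K_{t,t}$ and $\boxplus_t$ as induced minors has a tree decomposition in which every bag is covered by at most $c$ balls of radius $10$.
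\end{theorem}

Both theorems follow from a duality between packing and covering.

\begin{theorem}\label{thm:packing}
For all $t$ and $k$ there is a constant $f$ such that the following holds. Let $G\in\C_t$, and let $\F$ be a family of vertex sets that induce connected subgraphs of $G$. Then either $\F$ has $k$ pairwise anticomplete members, or some $f$-dominated set meets every member of $\F$.
\end{theorem}

For the family of all $A$--$B$ paths, this is an induced version of Menger's theorem. Such theorems were proved for graphs of bounded degree and graphs excluding a topological minor in~\cite{GKL,HNST}, and with balls of logarithmic radius for $K_{t,t}$-induced-minor-free graphs in~\cite{CCEL}. One may also take $\F$ to consist of the induced minor models of a connected planar graph. Since a large grid contains $k$ pairwise anticomplete models, this gives the conjectured induced Erd\H{o}s--P\'osa property (see~\cite{CMPRR}) in $K_{t,t}$-induced-minor-free graphs of bounded clique number.

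We do not settle the conjecture of Gartland and Lokshtanov in full: Theorem~\ref{thm:exits} below uses both the excluded clique and the excluded $K_{t,t}$. Our constants come from iterated applications of Ramsey's theorem, and we do not estimate them.

\paragraph{Proof Outline.}
The main task is to prove the induced Menger theorem in $\C_t$. We find the paths one at a time, by augmentation. After each augmentation we pass to an induced minor in which no vertex of degree at least three on the paths has a neighbor of degree at least three. Disjoint paths with this property are almost anticomplete. Deleting neighbors while retaining connectivity is also the strategy of~\cite{Korhonen,GKL} for bounded degree. There, each step may lose a factor that depends on the degree, which we cannot afford.

We cut the new portions of the paths into intervals, and delete all but a bounded number of the neighbors of each interval. The number of intervals is unbounded, so a single deletion step must lose nothing: every union of few neighborhoods, away from the interval, that did not separate $A$ from $B$ must still not separate them. Section~\ref{sec:exits} shows that this is possible. The statement is modeled on fault-tolerant reachability subgraphs~\cite{BCR}, where the faults are single vertices or edges. We repeat the step, layer by layer, until the interval is surrounded by vertices of degree at most two.

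There is a circularity to overcome. The set deleted around one interval must count as a single fault for the other intervals, although the number of neighborhoods that cover it exceeds the number of faults allowed. This causes trouble only for two intervals whose surroundings are joined by many anticomplete paths. We call such a pair \emph{wide}, following the use of wide and slim pairs of vertices in~\cite{CCFL}. In Sections~\ref{sec:wide} and~\ref{sec:intervals} we color the intervals with a bounded number of colors so that no wide pair is monochromatic. In Section~\ref{sec:sealing} we treat one color at a time, and so lose connectivity only a bounded number of times. The last three sections deduce the main theorems.

\section{Preliminaries}

Since $\C_t\subseteq\C_{t+1}$, we fix $t\ge4$ for the rest of the paper. All constants may depend on $t$. A set is \emph{connected} if it is non-empty and induces a connected subgraph, and we identify paths with their vertex sets. An \emph{$A$--$B$ path} has one end in $A$ and the other in $B$; it may be a single vertex. A set \emph{separates} $A$ from $B$ if it meets every $A$--$B$ path. When we pass to an induced minor, we replace $A$ and $B$ by their images. Pairwise anticomplete $A$--$B$ paths in the induced minor then lift to such paths in the original graph.

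We freely use Ramsey's theorem for graphs, for triples and for complete bipartite graphs. We also use that a graph has treewidth at least $w$ if it has a family of pairwise touching connected sets that cannot all be met by $w$ vertices. We need two more results.

\begin{proposition}[Robertson and Seymour~\cite{RS}]\label{prop:wall}
For every wall $W$, every graph of sufficiently large treewidth contains a subdivision of $W$ as a subgraph.
\end{proposition}

\begin{proposition}[Marcus and Tardos~\cite{MT}]\label{prop:MT}
For every $m$ there is an integer $a$ such that, in every $n\times n$ matrix over $\{0,1\}$ with at least $an$ ones, the rows and the columns can each be split into $m$ intervals so that all $m^2$ resulting blocks contain a one.
\end{proposition}

Proposition~\ref{prop:MT} is the theorem of~\cite{MT} applied to an $m^2\times m^2$ permutation matrix with a one in each $m\times m$ block.

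\begin{lemma}\label{lem:subdivided}
There is a constant $w$ such that, if a graph has treewidth at least $w$ and each of its edges has an end of degree at most two, then it contains $\boxplus_t$ as an induced minor.
\end{lemma}
\begin{proof}
Take a subdivision of a large wall as a subgraph. It has minimum degree two, so it contains every edge of the graph between two of its vertices. Thus it is induced, and it has $\boxplus_t$ as an induced minor.
\end{proof}

\section{Wide Pairs}\label{sec:wide}

Throughout this section, $G$ excludes $K_{t,t}$ and $\boxplus_t$ as induced minors. Our goal is the following version, for connected sets, of the slimness property studied in~\cite{CCFL}.

\begin{theorem}\label{thm:wide}
There are constants $q$ and $m$ such that the following holds. If $S_1,\dots,S_m,S'_1,\dots,S'_m$ are pairwise anticomplete connected sets in $G$, then for some $i$ and $j$ there do not exist $q$ pairwise anticomplete $N[S_i]$--$N[S'_j]$ paths.
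\end{theorem}

\begin{observation}\label{obs:model}
Let $S_1,\dots,S_t,S'_1,\dots,S'_t$ be pairwise anticomplete connected sets. Then there are no pairwise anticomplete connected sets $C_{ij}$, $1\le i,j\le t$, such that $C_{ij}$ touches $S_i$ and $S'_j$ and no other of these $2t$ sets.
\end{observation}
\begin{proof}
A shortest $N[S_i]$--$N[S'_j]$ path in $G[C_{ij}]$ is disjoint from $S_i\cup S'_j$. Adding it to $S_i$, for all $i$ and $j$, gives an induced minor model of $K_{t,t}$.
\end{proof}

For a positive integer $c$, put $M(c)=ct^3+1$.

\begin{lemma}\label{lem:select}
Let $X$ and $Y$ be disjoint sets of size $M(c)$. For $x\in X$ and $y\in Y$, let $\sigma(x,y)\subseteq X\cup Y$ have size at most $c$. Then there are $t$-element sets $X'\subseteq X$ and $Y'\subseteq Y$ such that $\sigma(x,y)\cap(X'\cup Y')\subseteq\{x,y\}$ for all $x\in X'$ and $y\in Y'$.
\end{lemma}
\begin{proof}
Choose $X'$ and $Y'$ uniformly at random. The expected number of triples $(x,y,z)$ of distinct chosen elements with $z\in\sigma(x,y)$ is at most $t^2c(t-1)/(M(c)-1)<1$.
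\end{proof}

Let $\B$ be a family of pairwise anticomplete connected sets. A vertex set $S$ is \emph{$c$-rich} for $\B$ if $\B$ has $2M(c)$ members such that, for every two of them, some connected subset of $S$ touches both and touches at most $c$ members of $\B$ in total.

\begin{lemma}\label{lem:rich}
In a family of pairwise anticomplete sets, fewer than $t^22^{|\B|}$ members are $c$-rich for $\B$.
\end{lemma}
\begin{proof}
For a $c$-rich set $S$, Lemma~\ref{lem:select} gives distinct $S_1,\dots,S_t,S'_1,\dots,S'_t\in\B$ such that, for all $i,j$, some connected subset of $S$ touches $S_i$ and $S'_j$ and no other of these $2t$ sets. We may arrange that all $S_i$ precede all $S'_j$ in a fixed order of $\B$, so there are at most $2^{|\B|}$ outcomes. By Observation~\ref{obs:model}, fewer than $t^2$ members have the same outcome.
\end{proof}

\begin{lemma}\label{lem:spread}
For every $h$ there is an $h'$ such that the following holds. Let each of $\A$ and $\B$ be a family of $h'$ pairwise anticomplete connected sets. Then there are subfamilies $\A'$ and $\B'$ of size $h$ such that no vertex or edge within a member of $\A'$ touches two members of $\B'$.
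\end{lemma}
\begin{proof}
Choose $b$ so that every $b$-vertex graph has an independent set of size $h$ or a clique of size $2M(2t)$, and keep only $b$ members of $\B$. A vertex that touches two members of $\B$ belongs to none. As $K_{t,t}$ is excluded, fewer than $t2^b$ members of $\A$ contain a vertex that touches $t$ members of $\B$. Discard these members of $\A$, and also those that are $2t$-rich for $\B$.

For a remaining $A\in\A$, join two members of $\B$ if some vertex or edge within $A$ touches both. Such a vertex or edge touches fewer than $2t$ members. Since $A$ is not $2t$-rich, this graph on $\B$ has an independent set of size $h$. If $h'\ge(t+t^2+h)2^b$, then the same independent set occurs for $h$ choices of $A$.
\end{proof}

We say that two families \emph{cross} if each consists of pairwise anticomplete connected sets, and every member of one touches every member of the other. Members of different families may intersect.

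\begin{lemma}\label{lem:pathpath}
There is a constant $c_1$ such that no two families of $c_1$ induced paths cross.
\end{lemma}
\begin{proof}
Suppose that two large families of induced paths cross. Applying Lemma~\ref{lem:spread} in both directions, we obtain crossing families $A_1,\dots,A_h$ and $B_1,\dots,B_h$ with $h=2w+2$, such that no vertex or edge of a path in one family touches two paths in the other. Here $w$ is as in Lemma~\ref{lem:subdivided}. Delete all vertices outside these paths, and put
\[
J_{ij}=(A_i\cap N[B_j])\cup(B_j\cap N[A_i]).
\]
These sets are pairwise anticomplete. Indeed, let $u\in J_{ij}$ and $v\in J_{i'j'}$ be equal or adjacent, with $u\in A_i$, say. If $v\in A_{i'}$, then $i=i'$, and $\{u,v\}$ touches $B_j$ and $B_{j'}$, so $j=j'$. If $v\in B_{j'}$, then $u$ touches $B_j$ and $B_{j'}$, while $v$ touches $A_i$ and $A_{i'}$, with the same conclusion.

Every vertex outside the sets $J_{ij}$ has degree at most two. Contract each component of each $G[J_{ij}]$. Now every edge has an end of degree at most two. The images of the $h$ sets $A_i\cup B_i$ are connected and pairwise touch, and each vertex lies in at most two of them. Hence the treewidth is at least $w$, and Lemma~\ref{lem:subdivided} gives a contradiction.
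\end{proof}

\begin{lemma}\label{lem:pathset}
There is a constant $c_2$ such that no family of $c_2$ induced paths crosses a family of $c_2$ connected sets.
\end{lemma}
\begin{proof}
Let a family $\B$ of $b=2M(c_1)$ induced paths cross a family of $(t^2+c_1)2^b$ connected sets. Consider one of these sets $S$ that is not $c_1$-rich for $\B$. For every two members $B,B'\in\B$, take a shortest $N[B]$--$N[B']$ path in $G[S]$. One of these induced paths touches at least $c_1$ members of $\B$. By Lemma~\ref{lem:rich} and the pigeonhole principle, the same $c_1$ members occur for $c_1$ choices of $S$. This contradicts Lemma~\ref{lem:pathpath}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Let $m=M(c_2)$, let $q$ be sufficiently large, and suppose that the $q$ paths exist for all $i,j$. We may take them to be induced. For each pair $(i,j)$, keep at least $q/4^m$ of its paths that all touch exactly the same subfamily $\sigma(i,j)$ of the $2m$ sets. By Lemma~\ref{lem:pathset}, $|\sigma(i,j)|<c_2$. By Lemma~\ref{lem:select}, we can keep $t$ sets on each side so that the paths for each remaining pair $(i,j)$ touch no remaining set except $S_i$ and $S'_j$.

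We now have $t^2$ large families of paths. By Lemma~\ref{lem:pathpath} and the bipartite Ramsey theorem, any two of them have large subfamilies whose unions are anticomplete. After doing this for every two families, we choose one path from each. This contradicts Observation~\ref{obs:model}.
\end{proof}

From now on, $q$ and $m$ are as in Theorem~\ref{thm:wide}. A pair of vertex sets $X,Y$ is \emph{wide} if $G$ has $q$ pairwise anticomplete $X$--$Y$ paths. A sequence $X_1,\dots,X_n$ of vertex sets is a \emph{chain} if one can assign to every set $R\subseteq\{1,\dots,n\}$ of consecutive integers a connected set $S_R$, such that $X_i\subseteq N[S_R]$ for all $i\in R$, and $S_R$ is anticomplete to $S_{R'}$ whenever $R\cap R'=\emptyset$.

\begin{corollary}\label{cor:chain}
There is a constant $a$ such that the members of every chain can be colored with $a$ colors so that no two members of the same color form a wide pair.
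\end{corollary}
\begin{proof}
Let $a$ be given by Proposition~\ref{prop:MT} for $2m$. Join distinct indices $i,j$ if $X_i,X_j$ is wide. A subsequence of a chain is a chain, so it suffices to show that this graph has a vertex of degree less than $a$. If it does not, then its adjacency matrix has row intervals $R_1<\dots<R_{2m}$ and column intervals $R'_1<\dots<R'_{2m}$ with a one in every block. By symmetry, assume that $\max R_m\le\max R'_m$. Then $R_1,\dots,R_m,R'_{m+1},\dots,R'_{2m}$ are pairwise disjoint, and the connected sets assigned to them contradict Theorem~\ref{thm:wide}.
\end{proof}

\section{Representative Exits}\label{sec:exits}

We work in the following setting. Let $G\in\C_t$, and let $(\Omega_J)_{J\in\I}$ be vertex sets. The indices are colored with $c$ colors so that $\Omega_J,\Omega_{J'}$ is not wide whenever $J\neq J'$ have the same color. For each vertex $v$ a set $\Pi_v\subseteq N[v]$ is prescribed, and for each $J\in\I$ a set $\Pi_J\subseteq\Omega_J$ is prescribed. Fix $I\in\I$. A \emph{piece} is a set of one of three kinds:
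\begin{enumerate}
\item a set $\Pi_v$, whose \emph{anchor} is $v$;
\item a set $\Pi_J$, where $J$ and $I$ have different colors, whose anchor is $J$;
\item an arbitrary subset of $\Omega_J$, where $J$ has the color of $I$, whose anchor is $J$.
\end{enumerate}
A \emph{$p$-fault} for $I$ is a union of at most $p$ pieces that is disjoint from $\Omega_I$.

Let $G'$ be an induced subgraph of $G$, let $U\subseteq\Omega_I\cap V(G')$, and let $B\subseteq V(G)$. A vertex $x\in U$ is an \emph{exit to $B$} for a fault $\Phi$ if $G'-\Phi$ has a path from $x$ to $B$ that contains no other vertex of $U$.

\begin{theorem}\label{thm:exits}
For all $c$ and $p$ there is a constant $d=d(c,p)$ such that, in this setting, some set $R\subseteq U$ of size at most $d$ contains an exit to $B$ for every $p$-fault that has one.
\end{theorem}
\begin{proof}
Let $R=\{x_1,\dots,x_n\}$ be an inclusion-minimal subset of $U$ that contains an exit for every $p$-fault that has one. For each $i$ there is a $p$-fault $\Phi_i$ whose only exit in $R$ is $x_i$. Let $P_i$ be a path witnessing that $x_i$ is an exit for $\Phi_i$. Suppose that $n$ is large in terms of $t,c,p$. We pass to subsequences a bounded number of times, each time keeping $n$ large.

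As $G$ has no $K_t$, we may assume that the $x_i$ are pairwise non-adjacent. List the pieces of each $\Phi_i$. We may assume that all lists have the same length, and that in each position the pieces have the same kind and their anchors are either all equal or all distinct.

For $i\neq j$, the path $P_j$ meets $\Phi_i$, since $x_j$ is not an exit for $\Phi_i$. Let $h(j,i)$ be its first vertex in $\Phi_i$, starting from $x_j$. Then
\begin{equation}\label{eq:anti}
\text{the part of $P_j$ strictly before $h(j,i)$ is anticomplete to $P_i$.}
\end{equation}
Indeed, if this part touched $P_i-x_i$, then $x_j$ would be an exit for $\Phi_i$. If $x_i$ had a neighbor in $P_j-x_j$, then $x_i$ would be an exit for $\Phi_j$, because faults avoid $U$.

Color each triple $i<j<l$ according to whether $h(j,l)$ precedes, follows or equals $h(j,i)$ on $P_j$. We may assume that all triples have the same color. Reversing the order of the indices if needed, we have two cases.
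\begin{itemize}
\item Always $h(j,l)$ precedes $h(j,i)$. For $1<j<n$, let $W_j$ be the part of $P_j$ strictly before its first vertex in $\bigcup_{i<j}\Phi_i$.
\item Always $h(j,l)=h(j,i)$. For $1<j<n$, all vertices $h(j,i)$ with $i\neq j$ equal a single vertex $w_j$. These vertices are distinct, since $w_j\in\Phi_i$ and $w_i\notin\Phi_i$. We may assume that they are pairwise non-adjacent. Let $W_j$ be the subpath of $P_j$ from $x_j$ to $w_j$.
\end{itemize}
In both cases, by~\eqref{eq:anti}, the paths $W_j$ are pairwise anticomplete. Moreover, $W_j$ meets $\Omega_I$, avoids $\Phi_j$, and meets $\Phi_l$ for every $l>j$.

Apply the bipartite Ramsey theorem to the first and second halves of the indices. We obtain many paths $W_j$, many indices $l$, and one position in the lists, such that each of these paths meets the piece of each of these $\Phi_l$ in that position.

Suppose that the anchors in this position are all equal. If the pieces are of the first or second kind, then they are all the same set. This set is contained in $\Phi_j$ and meets $W_j$, which is impossible. If they are of the third kind, with anchor $J$, then $J\neq I$ because the pieces are non-empty and avoid $\Omega_I$. The paths $W_j$ now show that $\Omega_I,\Omega_J$ is wide, a contradiction.

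Thus the anchors are all distinct. If they belong to $\I$, then two of them, say $J$ and $J'$, have the same color, and the paths $W_j$ show that $\Omega_J,\Omega_{J'}$ is wide. So the anchors are vertices, and $t$ of them are pairwise non-adjacent. Each of them touches all the selected paths, and therefore lies on none. Together with $t$ of the paths, they form an induced minor model of $K_{t,t}$. This last contradiction bounds $n$.
\end{proof}

The constant $d$ does not depend on the number of neighborhoods needed to cover a piece of the second or third kind. This is what will break the circularity described in the introduction.

\section{Tidy Sets and Intervals}\label{sec:intervals}

A set $H\subseteq V(G)$ is \emph{tidy} if every vertex of $N(H)$ has degree at most two, and every edge of $G[H]$ has an end of degree at most two. Degrees are taken in $G$. We begin with the augmentation step.

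\begin{lemma}\label{lem:augment}
Let $H$ be tidy. Suppose that $G[H]$ has $j$ disjoint $A$--$B$ paths and $G$ has $j+1$. Then $G$ has $j+1$ disjoint induced $A$--$B$ paths such that every component of $G-H$ meets at most one of them, and meets it in a subpath that is a shortest path between its ends in that component.
\end{lemma}
\begin{proof}
View the $j$ paths as a flow in the usual network with unit vertex capacities. The flow avoids $G-H$, so every path of $G-H$ can be traversed in the residual network. Choose an augmenting path with the fewest maximal subpaths in $G-H$, and subject to this with the fewest vertices. Its portion between its first and last vertices in a component $C$ of $G-H$ can be replaced by a shortest path in $C$. Hence it meets $C$ in a single shortest path. Augmenting, and discarding any cycles, gives $j+1$ paths with the required properties, except that they may have chords.

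A chord has an end in $H$, so it has an end of degree at most two. Every end of the chord that has degree at most two, and in particular every end outside $H$, is an end of the path. Shortcutting along the chord therefore keeps each maximal subpath in $G-H$, removes it, or reduces it to one vertex. We repeat this until the paths are induced.
\end{proof}

Fix paths as in Lemma~\ref{lem:augment}, and call their maximal subpaths in $G-H$ \emph{runs}. Let $r\ge1$ and $\ell\ge2r+3$. Partition each run with at least $\ell$ vertices into subpaths with between $\ell$ and $2\ell$ vertices, and leave the shorter runs whole. We call the resulting paths \emph{intervals}. Two intervals are \emph{consecutive} if they follow one another on the same run. The \emph{territory} $\Omega_I$ of an interval $I$ is the set of vertices at distance at most $r$ from $I$ in $G-H$.

Runs are shortest paths in distinct components of $G-H$. Hence distinct intervals that are not consecutive have distance more than $\ell$ in $G-H$, and
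\begin{equation}\label{eq:far}
\text{their territories have distance at least three in $G-H$.}
\end{equation}

\begin{lemma}\label{lem:color}
Let $G\in\C_t$ and $j<k$. The intervals can be colored with $2ak$ colors so that, whenever $I\neq J$ have the same color, they are not consecutive and $\Omega_I,\Omega_J$ is not wide.
\end{lemma}
\begin{proof}
Put $\Omega_I^\circ=I\cup(\Omega_I\setminus N(H))$. A vertex of $N(H)$ has at most one neighbor outside $H$, so it is not an internal vertex of any path in $G-H$. It follows that $\Omega_I^\circ$ is connected and $\Omega_I\subseteq N[\Omega_I^\circ]$.

Let $P$ be one of the $j+1$ paths, and let $I_1,\dots,I_n$ be either its odd-numbered or its even-numbered intervals, in order along $P$. For $x\le y$, let $S_{[x,y]}$ be the union of $\Omega_{I_x}^\circ,\dots,\Omega_{I_y}^\circ$ and the smallest subpath of $P$ that contains $I_x\cup I_y$. This set is connected. The sets for disjoint ranges are anticomplete. Indeed, $P$ is induced, an unused interval lies between the two subpaths, no vertex of $\Omega_I^\circ\setminus I$ has a neighbor in $H$, and~\eqref{eq:far} holds. Thus $\Omega_{I_1},\dots,\Omega_{I_n}$ is a chain. Apply Corollary~\ref{cor:chain}, with a separate palette for each path and each parity.
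\end{proof}

Note that the number of colors is independent of $r$ and $\ell$.

\section{Sealing the Intervals}\label{sec:sealing}

Given a tidy set $H$, put $\Pi_v=\{v\}$ for $v\in H$, and $\Pi_v=N[v]\setminus H$ for $v\notin H$. We call these the \emph{basic sets}. The pair $(G,H)$ is \emph{$s$-robust} if no union of at most $s$ basic sets separates $A$ from $B$. This section is devoted to the following inductive step.

\begin{theorem}\label{thm:round}
For all $k$ and $s$ there is a constant $F$ such that the following holds. Let $G\in\C_t$, let $H$ be tidy, let $(G,H)$ be $F$-robust, and let $G[H]$ contain $j<k$ disjoint $A$--$B$ paths. Then $G$ has an induced minor $G'\in\C_t$ with a tidy set $H'$, such that $(G',H')$ is $s$-robust and $G'[H']$ contains $j+1$ disjoint $A$--$B$ paths.
\end{theorem}

We first fix the parameters. Let $c=2ak$ and $s_c=2s$. For $i=c,c-1,\dots,1$, put
\[
d_i=d(c,3s_i),\qquad \rho_i=12d_i+9,\qquad L_i=2d_i\rho_i,\qquad s_{i-1}=s_i+2s_i(L_i+1),
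\]
where $d(\cdot,\cdot)$ is from Theorem~\ref{thm:exits}. Then put
\[
r=1+\max_i\rho_i,\qquad L=\max_iL_i,\qquad \ell=(L+2)(4r+3)+1,\qquad F=2\ell s_0+k.
\]

Since $F\ge k$, Menger's theorem gives $j+1$ disjoint $A$--$B$ paths in $G$. Choose the paths, intervals and territories as in Section~\ref{sec:intervals}, and color the intervals with $1,\dots,c$ by Lemma~\ref{lem:color}. Let $Q$ be the union of the runs, and let $K=H\cup Q$. We shall delete vertices, but never vertices of $K$. Territories and basic sets always refer to the original graph $G$.

Each interval $I$ has a \emph{part} $\Pi_I$ with $I\subseteq\Pi_I\subseteq\Omega_I$. Initially $\Pi_I=N_G[I]\setminus H$, and the part is replaced once, when $I$ is treated. We say that $I$ is \emph{sealed} in an induced subgraph containing $K$ if $|\Pi_I\setminus I|\le L$ and, in that subgraph,
\begin{enumerate}
\item[(S1)] every vertex of $N(I)\setminus K$ belongs to $\Pi_I$, and
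\item[(S2)] every vertex of $N(\Pi_I)\setminus K$ has at most two neighbors outside $K$.
\end{enumerate}
Here vertices of $\Pi_I$ that have been deleted are ignored. A sealed interval remains sealed under further deletions. The territories, basic sets and current parts place us in the setting of Section~\ref{sec:exits}.

\begin{lemma}\label{lem:seal}
Let $I$ be an interval of color $i$, and let $G^*$ be an induced subgraph of $G$ that contains $K$. There is a set $Z_I\subseteq\Omega_I$, which is the union of $N_G[I]\setminus H$ and at most $L_i$ basic sets, with the following property. We can delete a subset of $Z_I\setminus K$ from $G^*$ and choose a new part $\Pi_I\subseteq Z_I$ so that
\begin{enumerate}
\item $I$ is sealed in the resulting graph, and
\item every $3s_i$-fault for $I$ that does not separate $A$ from $B$ in $G^*$ does not separate them in the resulting graph.
\end{enumerate}
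\end{lemma}
\begin{proof}
Write $d=d_i$ and $\rho=\rho_i$. We delete vertices in several steps, each of which satisfies the second condition. Neighborhoods without a subscript are taken in the current graph.

\smallskip\noindent\emph{Growing layers.}
Let $T_0=I$. For $h=1,\dots,\rho$, let $U_h=N(T_{h-1})\setminus K$. Apply Theorem~\ref{thm:exits} to $U_h$ in the current graph minus $T_{h-1}$, once for exits to $A$ and once for exits to $B$. Let $R_h$ be the union of the two resulting sets, so that $|R_h|\le2d$. Delete $U_h\setminus R_h$, and put $T_h=T_{h-1}\cup R_h$. The set $T_h$ is connected and lies in $\Omega_I$, so it avoids every fault.

To verify the second condition, let $P$ be an $A$--$B$ path that avoids a fault $\Phi$ and meets $U_h$. Consider its first vertex in $T_{h-1}\cup U_h$. If this vertex is in $T_{h-1}$, then the initial segment of $P$ survives. Otherwise it is an exit to $A$, so $R_h$ contains an exit to $A$, and the path witnessing this survives. In both cases $T_h$ remains joined to $A$ by a path that avoids $\Phi$. The same holds for $B$, as required.

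Put $T=T_\rho$ and $Z_I=N_G[T]\setminus H$. This set has the required form, and it lies in $\Omega_I$ because $r>\rho$. We call $R_1,\dots,R_\rho$ the \emph{layers}. By construction, $N(I)\setminus K=R_1$. For $h<\rho$, all neighbors outside $K$ of a vertex of $R_h$ lie in $R_{h-1}\cup R_h\cup R_{h+1}$, where $R_0=\emptyset$.

\smallskip\noindent\emph{Pruning.}
Let $T^\circ=I\cup(T\setminus N(H))$ and $U=N(T^\circ)\setminus H$. As in the proof of Lemma~\ref{lem:color}, the set $T^\circ$ is connected and $T\setminus T^\circ\subseteq U$. Apply Theorem~\ref{thm:exits} twice to $U$ in the current graph minus $T^\circ$, and let $R$ be the union of the two resulting sets. Form a set $\Xi\subseteq T^\circ$ of size at most $2d+2$ by taking a neighbor of each vertex of $R$, and a vertex from each of $A\cap T^\circ$ and $B\cap T^\circ$ that is non-empty.

Start with $Y=I$. For each $x\in\Xi$ in turn, if $x\notin Y$, take a shortest path from $x$ to $Y$ in $G[T^\circ]$, and add its new vertices to $Y$. These vertices form an induced path, which we call a \emph{segment}. Only the last vertex of a segment has neighbors in the previous set $Y$. When all of $\Xi$ has been added, delete $T\setminus(Y\cup R)$.

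Let $P$ be an $A$--$B$ path that avoids a fault $\Phi$ and contains a vertex just deleted. Let $x$ be its first vertex in $T^\circ\cup U$. If $x\in U$, then $R$ contains an exit to $A$; this exit has a neighbor in $Y$, and its path survives. If $x\in T^\circ$, then either $x$ is the first vertex of $P$, in which case $Y$ meets $A$, or the predecessor of $x$ is in $H$, in which case $x\in I$. So $Y$ remains joined to $A$ by a path that avoids $\Phi$, and likewise to $B$. As $Y$ is connected, the second condition holds.

\smallskip\noindent\emph{Choosing the part.}
Call a vertex \emph{special} if it is the last vertex of a segment or lies in $R\cap T$. There are at most $4d+2$ special vertices. Every edge between two surviving vertices of the layers belongs to a segment or has a special end. Since $\rho-2>3(4d+2)$, there is an $h$ with $2\le h<\rho$ such that $R_{h-1}\cup R_h\cup R_{h+1}$ has no special vertex. Each surviving vertex of $R_h$ then has at most two neighbors outside $K$. We seal $I$ by taking $\Pi_I$ to be the set of surviving vertices of $T_{h-1}$.
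\end{proof}

\begin{lemma}\label{lem:allsealed}
There is an induced subgraph $G_c$ of $G$ that contains $K$, together with a choice of parts, such that every interval is sealed in $G_c$, and no union of at most $2s$ basic sets and parts separates $A$ from $B$ in $G_c$.
\end{lemma}
\begin{proof}
Let $G_0=G$. Obtain $G_i$ from $G_{i-1}$ by applying Lemma~\ref{lem:seal} to the intervals of color $i$, one after another. The parts of the other colors do not change during this phase, so neither do the pieces. We prove by induction that, after phase $i$, no union of at most $s_i$ basic sets and parts separates $A$ from $B$ in $G_i$. For $i=0$ this holds because each initial part is a union of at most $2\ell$ basic sets, and $F\ge2\ell s_0$.

Let $\Phi$ be such a union after phase $i\ge1$. Let $\J$ be the set of intervals of color $i$ whose territories meet $\Phi$. By~\eqref{eq:far}, a basic set meets at most one territory of color $i$, and a part meets at most two. Hence $|\J|\le2s_i$. Put
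\[
\Phi^+=\Phi\cup\bigcup_{I\in\J}Z_I.
\]
Every part of color $i$ used in $\Phi$ lies in some $Z_I$ with $I\in\J$. Thus $\Phi^+$ is a union of at most $s_i+2s_i(L_i+1)=s_{i-1}$ basic sets and parts from before the phase. By induction, $G_{i-1}-\Phi^+$ has an $A$--$B$ path.

Now follow the phase. Treating an interval $I\in\J$ deletes only vertices of $\Phi^+$. If $I\notin\J$ has color $i$, then $\Phi^+$ avoids $\Omega_I$, and it is a union of at most $3s_i$ pieces, since each $Z_J$ is a single piece of the third kind. So $\Phi^+$ is a $3s_i$-fault for $I$. In either case some $A$--$B$ path that avoids $\Phi^+$ remains. Hence $\Phi$ does not separate $A$ from $B$ in $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We work in $G_c$. Let $Q^+$ be the set of its vertices that belong to a part. Every vertex $v\in N(H\cup Q^+)$ has degree at most two. This is clear if $v\in N(H)$. Otherwise $v$ has no neighbor in $K$, by (S1), and (S2) applies.

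A \emph{cluster} is a component of the subgraph induced by the vertices of $Q^+$ that have degree at least three. Clusters avoid $N(H)$, and all neighbors of a cluster have degree at most two. We claim that every cluster is covered by two parts.

For $x\in Q$, put $\pi(x)=x$. For $x\in Q^+\setminus Q$, choose an interval $I$ with $x\in\Pi_I$, and a vertex $\pi(x)\in I$ at distance at most $r$ from $x$ in $G-H$; we \emph{mark} $\pi(x)$. Each interval has at most $L$ marked vertices. Adjacent vertices of $Q^+$ are mapped to vertices at distance at most $2r+1$ on the same run. In particular, each cluster is mapped into one run, and the claim is clear if that run is a single interval.

Otherwise, by the choice of $\ell$, each interval $I$ of the run has a vertex $z_I$ at distance more than $2r+1$ along the run from both ends of $I$ and from every marked vertex. A neighbor of $z_I$ outside $K$ would lie in $Q^+$, by (S1), and would yield a marked vertex within distance $r+1$ of $z_I$. Also, an internal vertex of a run has no neighbor in $H$. So $z_I$ has degree two, and it lies in no cluster. No other vertex is mapped to $z_I$, and no edge of $G_c[Q^+]$ has its ends mapped to opposite sides of $z_I$. Therefore a cluster is mapped into at most two consecutive intervals, which proves the claim.

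Obtain $G'$ from $G_c$ by contracting every cluster, and let $H'$ be the image of $H\cup Q^+$. Then $H'$ is tidy. A clique that contains a contracted vertex has at most three vertices, so $G'\in\C_t$. The preimage of a basic set of $(G',H')$ is covered by one basic set of $(G,H)$ or by two parts. Hence $(G',H')$ is $s$-robust, by Lemma~\ref{lem:allsealed}. Finally, each cluster lies in one component of $G-H$, so it meets at most one of our $j+1$ paths. The images of these paths are therefore disjoint, and they contain $j+1$ disjoint $A$--$B$ paths of $G'[H']$.
\end{proof}

\section{Proof of Theorem~\ref{thm:packing}}

We first treat the family of all $A$--$B$ paths.

\begin{theorem}\label{thm:menger}
For every $k$ there is a constant $g(k)$ such that, for every $G\in\C_t$ and all $A,B\subseteq V(G)$, either $G$ has $k$ pairwise anticomplete $A$--$B$ paths, or some $g(k)$-dominated set separates $A$ from $B$.
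\end{theorem}
\begin{proof}
If the second outcome fails, then $(G,\emptyset)$ is $g(k)$-robust. If $g(k)$ is large enough, we can apply Theorem~\ref{thm:round} a total of $5k$ times, with $5k$ in place of $k$. We obtain an induced minor with a tidy set that contains $5k$ disjoint $A$--$B$ paths.

An edge between two of these paths has an end of degree at most two, and that vertex is an end of its path. The ends of one path account in this way for at most two edges. So the graph that records which paths touch has $5k$ vertices and average degree at most four. By Tur\'an's theorem, $k$ of the paths are pairwise anticomplete. They lift to $G$.
\end{proof}

A \emph{haven} of order $F$ assigns to every $X\subseteq V(G)$ with $|X|\le F$ a component $\beta(X)$ of $G-N[X]$, in such a way that $\beta(X')\subseteq\beta(X)$ whenever $X\subseteq X'$.

\begin{lemma}\label{lem:haven}
Let $b=g(q)+1$ and $F=2mb$. No graph in $\C_t$ has a haven of order $F$.
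\end{lemma}
\begin{proof}
Suppose that $\beta$ is such a haven. For a set $S$, let $\mu(S)$ be the least size of a set $X$ with $|X|\le F$ and $\beta(X)\cap N[S]=\emptyset$, and let $\mu(S)=F+1$ if there is none. Then $\mu(\emptyset)=0$, and adding a vertex to $S$ increases $\mu(S)$ by at most one.

We construct pairwise anticomplete connected sets $S_1,\dots,S_{2m}$ with $\mu(S_i)=b$, witnessed by sets $X_i$. Given the first $i-1$ of them, put $Y=X_1\cup\dots\cup X_{i-1}$. If $|X|\le b$, then $\beta(X)$ and $\beta(Y)$ both contain $\beta(X\cup Y)$. Hence $\mu(\beta(Y))>b$. Growing a connected set inside $\beta(Y)$ one vertex at a time, we find $S_i$ with $\mu(S_i)=b$. It is anticomplete to each earlier $S_j$, because $\beta(Y)\subseteq\beta(X_j)$.

If $|X|\le g(q)$, then $\beta(X)$ meets every set $N[S_i]$, so $N[X]$ does not separate any two of them. By Theorem~\ref{thm:menger}, every pair $N[S_i],N[S_j]$ is wide. This contradicts Theorem~\ref{thm:wide}.
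\end{proof}

The remaining step follows the usual induction for Erd\H{o}s--P\'osa theorems~\cite{RS}.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $F$ be as in Lemma~\ref{lem:haven}, and put $f(1)=0$ and $f(k)=F+2f(k-1)$. The case $k=1$ is trivial. Let $k\ge2$, and suppose that $\F$ has no $k$ pairwise anticomplete members. We may assume that $G-N[X]$ contains a member of $\F$ whenever $|X|\le F$. If these members always lay in a single component, then those components would form a haven. So for some $X$ with $|X|\le F$, the members that avoid $N[X]$ split into two non-empty families whose unions are anticomplete. Neither family has $k-1$ pairwise anticomplete members. By induction, each is met by an $f(k-1)$-dominated set. The union of these two sets and $N[X]$ meets every member of $\F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The passage from dominated separators to coarse tree decompositions in $K_{t,t}$-induced-minor-free graphs is studied by Chudnovsky, Codsi and Kaneshiro~\cite{CCK}. In $\C_t$, Theorem~\ref{thm:packing} permits a short direct argument. Let $k=2t+2$, let $f=f(k)$, and let $M\ge2f+2$ be a sufficiently large constant.

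\begin{lemma}\label{lem:split}
Let $G\in\C_t$, and let $C$ be a connected set such that $N(C)$ is $M$-dominated. Then there is a set $X'$ with $|X'|\le f+1$ and $X'\cap C\neq\emptyset$, such that $N(C')$ is $M$-dominated for every component $C'$ of $G[C\setminus N[X']]$.
\end{lemma}
\begin{proof}
Partition $N(C)$ into sets $Y_x\subseteq N[x]$, $x\in X$, where $|X|\le M$. A subset of $C$ \emph{sees} $x$ if it touches $Y_x$. Let $\F$ be the family of connected subsets of $C$ that see more than $M/2$ vertices of $X$.

Suppose that $\F$ has $k$ pairwise anticomplete members. They give more than $(t+1)M$ pairs in which a member sees a vertex. So at least $M/k$ vertices $x\in X$ are seen by at least $t+1$ of these members. Each such $x$ lies in at most one member. Hence there are $t$ members $C_1,\dots,C_t$, and $n\ge M/(k2^k)$ vertices $x$ that are seen by all of them and lie in none. For each of these $x$, let $B_x$ consist of $x$ and, for each $i$, one vertex of $Y_x$ with a neighbor in $C_i$. The sets $B_x$ are connected, have at most $t+1$ vertices, and avoid $C_1,\dots,C_t$. Each vertex lies in at most two of them.

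By Ramsey's theorem, graphs in $\C_t$ exclude a fixed complete bipartite graph as a subgraph. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, only $o(n^2)$ pairs of the sets $B_x$ touch. As $M$ is large, $t$ of them are pairwise anticomplete. Together with $C_1,\dots,C_t$, they form an induced minor model of $K_{t,t}$, a contradiction.

By Theorem~\ref{thm:packing}, there are at most $f$ vertices whose closed neighborhoods together meet every member of $\F$. Add a vertex of $C$ to obtain $X'$. A component $C'$ of $G[C\setminus N[X']]$ sees at most $M/2$ vertices of $X$. These vertices and $X'$ dominate $N(C')$, and $M/2+f+1\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=M+f+1$. We prove by induction on $|C|$ that, if $C$ is connected and $N(C)$ is $M$-dominated, then $G[N[C]]$ has a rooted tree decomposition whose root bag contains $N(C)$ and whose bags are $c$-dominated in $G$.

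Let $X'$ be given by Lemma~\ref{lem:split}, and take $N(C)\cup(C\cap N[X'])$ as the root bag. Every component $C'$ of $G[C\setminus N[X']]$ is smaller than $C$, and $N(C')$ is an $M$-dominated subset of this bag. Attach to the root the decompositions that induction gives for these components. This proves the statement, and the theorem follows by applying it to each component of $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:coarse}}

We use the reduction of Chudnovsky, Codsi, E~S and Lokshtanov, which rests on the following result.

\begin{proposition}[Theorem~9.2 of~\cite{CCEL}]\label{prop:partition}
The vertices of a $K_{t,t}$-induced-minor-free graph $G$ can be colored with $t2^t$ colors so that every monochromatic component lies within distance three, in $G$, of a single vertex.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Contract the monochromatic components given by Proposition~\ref{prop:partition}. The resulting induced minor $G'$ has chromatic number at most $t2^t$, so it belongs to $\C_{t2^t+1}$. Take the tree decomposition of $G'$ given by Theorem~\ref{thm:main}, and replace each vertex by the component that it represents. This is a tree decomposition of $G$.

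Let $C$ be a monochromatic component that lies within distance three of $v$. Every monochromatic component has diameter at most six in $G$. So $C$ and all monochromatic components that touch it lie within distance $3+1+6=10$ of $v$. Thus every closed neighborhood in $G'$ lifts to a subset of a ball of radius $10$, and every bag is covered by a constant number of such balls.
\end{proof}

\end{document}
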